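# The Factor of Two in Quantum Communication without Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two parties with $n$-bit inputs can evaluate any function by sending $n$ qubits, or about $n/2$ qubits if they share entanglement. The established bounded-error lower bounds stop at $n/2$ even when no entanglement is shared. We close this gap by showing that almost all Boolean functions need $n-O(1)$ qubits. For these functions we also determine, up to a constant factor, the best advantage attainable with any given numbers of bits, qubits, and ebits. We prove the conjecture of Buhrman, Christandl, Perry, and Zuiddam that clean protocols for most functions need about $2n$ qubits. We answer their question on the inner product by computing it exactly with $\lceil n/2\rceil+3$ qubits and no entanglement. Finally, for every $\delta>0$, we give an explicit function with constant-size output that needs $(1-\delta)n$ qubits at bounded error.

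## I. Introduction

The simplest way to evaluate a function of distributed data is to move the data to one place. Communication complexity asks when one can do better. For classical channels the answer is known to be "almost never". For quantum channels the answer has been known only up to a factor of two. Superdense coding halves the cost of moving data when entanglement is available, and the usual lower-bound methods do not detect whether it is. This leaves open whether parties who start with no entanglement can obtain the same saving through interaction, given that they want only one output bit.

### A. Summary of Results

Alice holds $x\in\{0,1\}^n$, Bob holds $y\in\{0,1\}^n$, and Bob has to output $f(x,y)$. They may use any number of rounds and any amount of local memory.

Suppose they can exchange $b$ bits and $q$ qubits, and that they share $e$ ebits. With these resources Alice can transmit
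$$\kappa=b+q+\min\{q,e\}$$
bits of her input. Theorems 1 and 2 show that, for almost all Boolean $f$, the best advantage over guessing is of order $\min\{1,2^{(\kappa-n)/2}\}$. Computing one bit with bounded error thus takes the resources needed to transmit a whole input, up to an additive constant. Without entanglement, the cost is $n-O(1)$ qubits.

A protocol is called clean if it restores every register other than the answer. Any function has a clean protocol of cost $2n$: Alice sends her input and Bob sends it back. Theorem 3 shows that this is optimal up to an additive constant for almost all functions, as conjectured in [9]. The same holds for equality and disjointness.

The inner product modulo two behaves differently. Theorem 4 computes it exactly with $\lceil n/2\rceil+3$ qubits and no entanglement. For instance, let $n=1000$. Almost every function then needs more than 960 qubits at error $1/3$, while 503 qubits compute the inner product without error. Since the inner product matrix has a perfectly flat spectrum, singular values alone cannot explain the first of these two facts.

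The saving disappears when many inner products are wanted at once. Cut each input into $t$ blocks and ask for all $t^2$ inner products between Alice's and Bob's blocks. Theorem 5 shows that, for fixed $t$, this takes $(1-O(t^{-1/2}))n$ qubits. It gives the same bound for deciding whether all these products vanish, at an error that is a small constant depending on $t$.

### B. Related Work

Yao introduced communication complexity [1] and its quantum version [2]. Kremer [3] showed by counting that almost all functions need about $n/2$ qubits at bounded error. Linear lower bounds that survive shared entanglement were later proved for the inner product [4], [5] and for almost all functions [6]–[8]. By superdense coding, no bound of this kind can exceed $\lceil n/2\rceil$. The approximate-rank bound [6] has the same ceiling.

The approximate positive semidefinite (psd) rank also bounds unassisted protocols [10], and could in principle pass this ceiling. We know of no earlier estimate of it that does so at constant error. The preprint [7] states an unassisted bound without the factor $1/2$, in terms of the entropy of the singular values. That bound would give $n$ qubits for the inner product, so by Theorem 4 it fails for interactive protocols. The recent exponential separation between assisted and unassisted communication [11] concerns one-way protocols.

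Buhrman, Christandl, Perry, and Zuiddam [9] proved that clean protocols for almost all functions need $n-\log n$ qubits, even with entanglement. They conjectured that the cost without entanglement is close to $2n$, and asked for the clean complexity of equality and disjointness. They also recorded that the ordinary unassisted complexity of the inner product was known only to lie between $\lceil n/2\rceil$ and $n$.

Our proofs use several earlier ideas. De Wolf [12] removed the local workspaces of a protocol by a random projection that preserves the zero pattern of the acceptance probabilities. This gives bounds beyond $n/2$ for exact and one-sided protocols. We control the moments of such a projection, which lets us treat two-sided error. We then count sign patterns with Warren's theorem [13], as Alon, Frankl, and Rödl [14] did with related bounds for classical protocols. The protocol of Theorem 4 combines the phase protocol of [9], which refines one of Harrow [15], with the interference step of Deutsch's algorithm [16]. Lee, Wei, and de Wolf [17] had shown that the inner product matrix has psd rank $O(2^{n/2})$. Lemma 5 is a von Neumann entropy counterpart of the security of the inner product extractor against entangled adversaries [18].

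### C. Organization

Section II defines the model. Section III states and discusses the theorems, and Section IV proves them. Two probabilistic lemmas are proved in the appendices.

## II. Problem Setting and Notation

Set $N=2^n$. Logarithms are binary, and $\mathrm e$ is Euler's number. We identify functions of $(x,y)$ with $N\times N$ matrices and write
$$\operatorname{avg}(h)=N^{-2}\sum_{x,y}h(x,y).$$
For Boolean $f$, we put $F=(-1)^f$. The symbols $H$, $S$, and $D$ denote Shannon entropy, von Neumann entropy, and quantum relative entropy. For these, and for teleportation and superdense coding, see [16].

**Definition 1.** In a *$(b,q,e)$-protocol*, the parties have workspaces of arbitrary finite dimension. These start in a pure state of Schmidt rank at most $2^e$ that does not depend on the inputs. In each step, both parties apply local unitaries depending on their own inputs. One of them then either sends a qubit, or measures a qubit and sends the resulting bit. Bob obtains the output from a final projective measurement depending on $y$.

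All operations, and the order of the steps, may depend on the bits sent so far. Every branch uses at most $b$ bits and $q$ qubits, counting both directions. Shared randomness is free: a probability distribution over such protocols is also a $(b,q,e)$-protocol.

If a protocol outputs the Boolean value $f(x,y)$ with probability $(1+\beta)/2$, then $\beta$ is its *advantage* on $(x,y)$. Averages of advantages and of success probabilities refer to uniform inputs. We write $Q_\varepsilon(f)$ for the least $q$ such that some $(0,q,0)$-protocol errs with probability at most $\varepsilon$ on every input.

**Definition 2** ([4], [9]). A *clean protocol* for a Boolean function $f$ is a fixed sequence of local unitaries and qubit transmissions that acts as
$$|x,0\rangle_A\,|y,0,z\rangle_B\ \longmapsto\ |x,0\rangle_A\,|y,0,z\oplus f(x,y)\rangle_B$$
for all $x$, $y$, and $z\in\{0,1\}$. Here $0$ stands for ancillas, which may change owner. The least number of qubits sent by such a protocol is $Q_{\rm clean}(f)$.

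**Example 1.** We will refer to the following functions.

- *Equality*: $\mathrm{EQ}(x,y)=1$ if and only if $x=y$.
- *Disjointness*: $\mathrm{DISJ}(x,y)=1$ if and only if $x$ and $y$ have no common one.
- *Inner product*: $\mathrm{IP}(x,y)=x\cdot y$, computed over $\mathbb F_2$.
- *Matrix product*: for $n=mt$, write $x=(x_1,\dots,x_t)$ and $y=(y_1,\dots,y_t)$ with blocks in $\mathbb F_2^m$. Then
$$\mathrm{MP}_t(x,y)=(x_i\cdot y_j)_{i,j}\in\mathbb F_2^{t\times t}.$$
- *Zero product*: $\mathrm{ZP}_t(x,y)=1$ if and only if $\mathrm{MP}_t(x,y)=0$.

## III. Main Results

Section III-A treats ordinary protocols for almost all functions, and Section III-B treats clean ones. Section III-C turns to the inner product and the matrix product.

### A. Almost All Functions

We first record what a single message from Alice achieves. Recall that $\kappa=b+q+\min\{q,e\}$.

**Theorem 1.** *Let $f$ be any Boolean function. If $\kappa\ge n$, some $(b,q,e)$-protocol computes $f$ without error. If $1\le\kappa<n$, some $(b,q,e)$-protocol has advantage at least $\frac13\,2^{(\kappa-n)/2}$ on every input.*

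The proof, in Section IV-B, is a standard use of Khintchine's inequality. Our main theorem says that, for almost all functions, interaction improves on this by at most a constant factor.

**Theorem 2.** *For all but a fraction $2^{-N}$ of the Boolean functions $f$, the following holds simultaneously for all $b,q,e$. Every $(b,q,e)$-protocol for $f$ has average advantage at most*
$$10^5\cdot 2^{(\kappa-n)/2}.$$
*In particular, for every $0\le\varepsilon<1/2$,*
$$n-2\log\frac1{1-2\varepsilon}-34\ \le\ Q_\varepsilon(f)\ \le\ n .$$

Section IV-C contains the proof. The gain over $n/2$ has the following source. The acceptance probabilities of a $q$-qubit protocol form a matrix of rank up to $4^q$, and counting such matrices says nothing once $q>n/2$. We write these probabilities as averages of squared entries of matrices of rank $2^q$, and count those matrices instead.

**Example 2.** Fix $\varepsilon<1/2$ and let $b=0$. By Theorems 1 and 2, almost every function has cost
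$$q=\max\{n/2,\ n-e\}+O(1).$$
Each ebit therefore saves one qubit until the cost reaches $n/2$, and reaching that cost takes $n/2-O(1)$ ebits.

### B. Clean Protocols

**Theorem 3.** *For all but a fraction $2^{-N}$ of the Boolean functions $f$,*
$$2n-68\ \le\ Q_{\rm clean}(f)\ \le\ 2n.$$

The proof, in Section IV-D, runs a clean protocol forward from its start and backward from its end. Each run uses half the communication, and the two states reached in the middle differ by the sign $F(x,y)$.

**Example 3.** The same argument shows that
$$2n-2\le Q_{\rm clean}(f)\le 2n\qquad\text{for } f\in\{\mathrm{EQ},\mathrm{DISJ}\}.\tag{1}$$
In contrast, $Q_{\rm clean}(\mathrm{IP})\le n+3$ by [9].

### C. Explicit Functions

**Theorem 4.** *Without entanglement or shared randomness, the inner product can be computed exactly with $\lceil n/2\rceil+3$ qubits.*

Section IV-E describes the protocol. Nayak and Salzman [5] proved that error $\varepsilon$ requires $n/2-\log\frac1{1-2\varepsilon}$ qubits, even with entanglement. Hence $Q_\varepsilon(\mathrm{IP})=n/2+O(1)$ for every fixed $0\le\varepsilon<1/2$.

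The next theorem gives explicit functions on the other side of the gap.

**Theorem 5.** *Let $n=mt$.*

*(a) If a $(b,q,e)$-protocol computes $\mathrm{MP}_t$ with average success probability $P>0$, then*
$$b+q+e\ \ge\ n-\frac2P\Bigl(\frac n{\sqrt{2t}}+t^2+\log\frac1P+6\Bigr).$$

*(b) If a $(b,q,e)$-protocol computes $\mathrm{ZP}_t$ with error at most $2^{-t^2-1}$ on every input, then*
$$b+q+e\ \ge\ n-3\Bigl(\frac n{\sqrt{2t}}+t^2+7\Bigr).$$

The proof, in Section IV-F, replaces counting by an entropy inequality.

**Example 4.** Part (a) gives
$$Q_{1/3}(\mathrm{MP}_t)\ge\Bigl(1-\frac3{\sqrt{2t}}\Bigr)n-3t^2-20 .$$
For a large constant $t$, the output has constant size and the coefficient of $n$ is as close to one as desired. For $t=n^{2/5}$, the bound is $n-O(n^{4/5})$.

By part (b), for every $\delta>0$ there are constants $t$ and $\varepsilon>0$ such that $Q_\varepsilon(\mathrm{ZP}_t)\ge(1-\delta)n$ for all large multiples $n$ of $t$. Here $\varepsilon$ depends on $\delta$. We do not obtain an explicit function with this cost that has both a one-bit output and error $1/3$.

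## IV. Proofs

All the lower bounds rest on the two lemmas of Section IV-A. The remaining subsections take the theorems in order.

### A. Preliminaries

A function $\psi(x,y)$ with values in a finite-dimensional space $\mathcal H_A\otimes\mathcal H_B$ has *width at most $r$* if
$$\psi(x,y)=\sum_{i=1}^r u_i(x)\otimes v_i(y).\tag{2}$$
Width is subadditive. An operator of the form $A_x\otimes B_y$ does not increase it. Moving a qubit to the other side at most doubles it, as one sees by expanding each term in the standard basis of that qubit.

Let $\mathcal P_r$ be the set of functions $p=\|\psi\|^2$ with values in $[0,1]$, where $\psi$ has width at most $r$. These are the $[0,1]$-valued matrices of complex psd rank at most $r$. The first lemma is the decomposition of Yao and Kremer [2], [3], adapted to our resources.

**Lemma 1.** *In a $(b,q,e)$-protocol without shared randomness, the probability $p_z(x,y)$ of any fixed output $z$ belongs to $\mathcal P_r$ with $r=2^{b+q+e}$.*

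*Proof.* The complete sequences $w$ of classical bits form a prefix-free set, so there are at most $2^b$ of them. Let $\psi_{w,z}(x,y)$ be the unnormalized final vector for the sequence $w$ and the output $z$. The initial state has width at most $2^e$, so $\psi_{w,z}$ has width at most $2^{e+q}$.

Append a register in state $|w\rangle$ to Alice's side and sum over $w$. The summands are orthogonal, so the sum has squared norm $p_z$. Its width is at most $2^{b+q+e}$. ∎

**Lemma 2.** *For every $p\in\mathcal P_r$ there is a random complex $N\times N$ matrix $M$ of rank at most $r$ such that, for all $x,y$ and all integers $k\ge1$,*
$$\mathbb E|M(x,y)|^2=p(x,y),\qquad \mathbb E|M(x,y)|^{2k}\le (k!)^2\,p(x,y)^k .$$
*Almost surely, $M$ and $p$ have the same support.*

*Proof.* Write $p=\|\psi\|^2$ with $\psi$ as in (2). Let $g\in\mathcal H_A$ and $h\in\mathcal H_B$ be independent standard complex Gaussian vectors, and set
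$$M(x,y)=\langle g\otimes h,\psi(x,y)\rangle=\sum_{i=1}^r\langle g,u_i(x)\rangle\langle h,v_i(y)\rangle .$$
This matrix has rank at most $r$.

Fix $(x,y)$ and expand $\psi=\sum_j\psi_j\otimes|j\rangle$. Given $g$, the entry $M(x,y)$ is a complex Gaussian of variance $s=\sum_j|\langle g,\psi_j\rangle|^2$. Hence $\mathbb E|M(x,y)|^{2k}=k!\,\mathbb Es^k$. We have $\mathbb Es=p(x,y)$, and Minkowski's inequality gives
$$(\mathbb Es^k)^{1/k}\le\sum_j(k!)^{1/k}\|\psi_j\|^2=(k!)^{1/k}p(x,y).$$
If $p(x,y)=0$, the entry vanishes. Otherwise $s>0$ almost surely, and so the entry is almost surely nonzero. ∎

### B. Proof of Theorem 1

Alice uses $\min\{q,e\}$ qubits for superdense coding and the other qubits as ordinary bits. She can thus send $\kappa$ bits. If $\kappa\ge n$, she sends $x$.

Otherwise, the parties share independent uniform signs $s_{x'}$ for $x'\in\{0,1\}^n$. Alice sends $s_x$ and the first $\kappa-1$ bits of $x$. There are $L=2^{n-\kappa+1}$ strings $x'$ with this prefix. Bob forms the sum
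$$T=\sum_{x'}s_{x'}F(x',y)$$
over these strings, and estimates $F(x,y)$ by $s_x\operatorname{sgn}T$. If $T=0$, he tosses a coin.

The terms of $T$ are independent uniform signs. By symmetry, the advantage is
$$\mathbb E[s_xF(x,y)\operatorname{sgn}T]=\mathbb E|T|/L.$$
Since $\mathbb ET^2=L$ and $\mathbb ET^4\le3L^2$, Hölder's inequality gives $\mathbb E|T|\ge\sqrt{L/3}$. The advantage is therefore at least $2^{(\kappa-n)/2}/\sqrt6$. ∎

### C. Proof of Theorem 2

Call $f$ *generic* if the operator norm of $F$ satisfies
$$\|F\|\le8\sqrt N\tag{3}$$
and
$$|\operatorname{avg}(Fp)|\le25000\sqrt{r/N}\qquad\text{for all } r\ge1 \text{ and } p\in\mathcal P_r.\tag{4}$$
We show that almost all functions are generic, and then that generic functions satisfy the theorem. We need two facts about random signs, proved in Appendices A and B.

**Lemma 3.** *Let $\mathcal S$ be a family of subsets of an $L$-element set. Assume that $\emptyset\in\mathcal S$ and that $\mathcal S$ has VC dimension at most $V$, where $V\ge1$. Give the elements independent uniform signs $F(\omega)$. With probability at least $1-2^{-V}$, every $A\in\mathcal S$ satisfies*
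$$\Bigl|\sum_{\omega\in A}F(\omega)\Bigr|\le103\sqrt{VL}\,\bigl(|A|/L\bigr)^{1/4}.$$

**Lemma 4.** *A uniformly random sign matrix satisfies (3) with probability at least $1-4^{-N}$.*

#### 1) Almost all functions are generic

For a complex matrix $M$ and $\tau\ge0$, let
$$A(M,\tau)=\{(x,y):|M(x,y)|^2>\tau\}.$$
Let $\mathcal S_r$ be the family of these sets over all $\tau$ and all $M$ of rank at most $r$. We claim that $\mathcal S_r$ has VC dimension at most $45Nr$.

Write $M$ as a product of an $N\times r$ and an $r\times N$ matrix. Each $|M(x,y)|^2-\tau$ is then a polynomial of degree four in $\ell=4Nr+1$ real variables. A slight increase of $\tau$ makes all these values nonzero and leaves $A(M,\tau)$ unchanged.

Warren's theorem [13] states that $k\ge\ell$ real polynomials of degree at most $d$ in $\ell$ variables take at most $(4\mathrm e dk/\ell)^\ell$ sign patterns without zeros. If $k\ge\ell$ entries are shattered, then $2^{k/\ell}\le16\mathrm e\,k/\ell$. This forces $k<9\ell\le45Nr$, which proves the claim.

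Now choose $f$ uniformly, and apply Lemma 3 to every $\mathcal S_r$ with $L=N^2$. Except with probability
$$4^{-N}+\sum_{r\ge1}2^{-45Nr}\le2^{-N},$$
the matrix $F$ satisfies (3) and
$$|\operatorname{avg}(F\mathbf 1_A)|\le103\sqrt{45r/N}\,(\operatorname{avg}\mathbf 1_A)^{1/4}\qquad\text{for all } r \text{ and } A\in\mathcal S_r.\tag{5}$$

Fix such an $F$. Given $p\in\mathcal P_r$, take $M$ from Lemma 2. Then
$$p=\int_0^\infty\mathbb E\,\mathbf 1_{A(M,\tau)}\,d\tau .$$
Lemma 2 with $k=5$ gives $\mathbb E|M(x,y)|^{10}\le120^2\le7^5$. By Markov's inequality,
$$\mathbb E\operatorname{avg}\mathbf 1_{A(M,\tau)}\le\min\{1,(7/\tau)^5\}.$$
From (5) and Jensen's inequality,
$$|\operatorname{avg}(Fp)|\le103\sqrt{45r/N}\int_0^\infty\min\{1,(7/\tau)^{5/4}\}\,d\tau .$$
The integral equals $35$, and $103\cdot35\sqrt{45}<25000$. This proves (4).

#### 2) Protocols for a generic function

The average advantage $\beta$ is linear in the distribution of the shared randomness, so we may fix that randomness. Let $p_0$ be the probability of output $0$. Then $\beta=\operatorname{avg}(F(2p_0-1))$. The constant function $1$ lies in $\mathcal P_1$, so Lemma 1 and (4) give
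$$\beta\le75000\cdot2^{(b+q+e-n)/2}.\tag{6}$$

For a bound that does not involve $e$, we use the factorization-norm method of [8]. Teleport every qubit. The resulting protocol starts in some state $\psi$ and sends at most $c=b+2q$ bits and no qubits.

For a complete bit sequence $w$, let $\ell_A(w)$ and $\ell_B(w)$ count the bits sent by each party. Let $K_{x,w}$ and $L_{y,w}$ be the products of Alice's and of Bob's unitaries and projectors along $w$. These are contractions, and
$$\sum_w2^{-\ell_B(w)}K_{x,w}^\dagger K_{x,w}=I,\qquad\sum_w2^{-\ell_A(w)}L_{y,w}^\dagger L_{y,w}=I.\tag{7}$$
To verify the first identity, sum upward from the leaves of the protocol tree. Where Alice speaks, the operators $K^\dagger K$ of the two children add up to that of the parent. Where Bob speaks, both children have the parent's operator and half its weight. The second identity is symmetric.

Let $O_{y,w}$ be Bob's final $\pm1$-valued observable. Put $A_{x,w}=K_{x,w}^\dagger K_{x,w}$ and $B_{y,w}=L_{y,w}^\dagger O_{y,w}L_{y,w}$. Then $2p_0(x,y)-1=\langle u_x,v_y\rangle$, where
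$$u_x=\bigoplus_w2^{-\ell_B(w)/2}(A_{x,w}\otimes I)\psi,\qquad v_y=\bigoplus_w2^{\ell_B(w)/2}(I\otimes B_{y,w})\psi .$$
We have $A^2\le K^\dagger K$, $B^2\le L^\dagger L$, and $\ell_B\le c-\ell_A$. So (7) yields $\|u_x\|^2\le1$ and $\|v_y\|^2\le2^c$. By (3),
$$\beta\le N^{-2}\|F\|\Bigl(\sum_x\|u_x\|^2\Bigr)^{1/2}\Bigl(\sum_y\|v_y\|^2\Bigr)^{1/2}\le8\cdot2^{(b+2q-n)/2}.\tag{8}$$

Since $\kappa=\min\{b+q+e,\ b+2q\}$, the bounds (6) and (8) prove the first assertion. For the second, take $b=e=0$ and $\beta\ge1-2\varepsilon$, and note that $2\log10^5<34$. ∎

### D. Proof of Theorem 3 and of (1)

For the upper bounds, Alice sends her input register, Bob adds $f(x,y)$ to the answer qubit, and he returns the register.

Now consider a clean protocol with $q$ transmissions. Prepare the answer qubit in the state $|-\rangle=(|0\rangle-|1\rangle)/\sqrt2$, and let
$$\xi(x,y)=|x,0\rangle_A\,|y,0,-\rangle_B .$$
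The protocol is a unitary $U$ with $U\xi=F\xi$. The function $\xi$ has width one under both the initial and the final ownership of the qubits.

Write $U=U_2U_1$, where $U_1$ contains the first $\lfloor q/2\rfloor$ transmissions. Set $\psi=U_1\xi$ and $\psi'=U_2^\dagger\xi$. Under the ownership of the qubits between $U_1$ and $U_2$, these have widths at most $2^{\lfloor q/2\rfloor}$ and $2^{\lceil q/2\rceil}$. They are unit vectors with $\psi=F\psi'$. Therefore
$$f=\bigl\|\tfrac12(\psi-\psi')\bigr\|^2\in\mathcal P_r,\qquad r=2^{\lfloor q/2\rfloor}+2^{\lceil q/2\rceil}\le3\cdot2^{q/2}.\tag{9}$$

If $f$ is generic, (4) gives
$$1=\operatorname{avg}(F(1-2f))\le75000\sqrt{r/N}.$$
Since $3\cdot75000^2<2^{34}$, it follows that $q\ge2n-68$. This proves Theorem 3.

By (9) and Lemma 2, some matrix of rank at most $r$ has the same support as $f$. For equality, this matrix is diagonal with nonzero diagonal. For disjointness, replace each column index by its complement and order the strings by weight. The matrix is then triangular with nonzero diagonal. In both cases $r\ge N$. But $q\le2n-3$ would give $r\le3N/4$, so (1) follows. ∎

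### E. Proof of Theorem 4

Let $k=\lceil n/2\rceil$. After padding with a zero if necessary, split the inputs into halves $x=(x^0,x^1)$ and $y=(y^0,y^1)$ of length $k$.

Alice prepares $(|00\rangle+|11\rangle)/\sqrt2$ and sends one qubit to Bob. Each party controls all further operations on its own qubit of this pair. In the branch $|ss\rangle$, they run the phase protocol of [9] on $(x^s,y^s)$, as follows.

For $1\le j\le k$, define
$$(c_j,d_j)=\begin{cases}(x^s_j,\ y^s_j),&j\text{ odd},\\ (y^s_j,\ x^s_j),&j\text{ even}.\end{cases}$$
For all other $j$, set $c_j=d_j=0$. Step $j$, for $1\le j\le k+2$, belongs to Alice if $j$ is odd and to Bob if $j$ is even. The party acting in step $j$ knows $c_{j-2}$, $d_{j-1}$, and $c_j$.

One messenger qubit is used, and it starts with Alice in the state $|0\rangle$. At the beginning of step $j$, the acting party holds it in the state $|c_{j-2}\oplus c_{j-1}\rangle$. That party does the following:

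1. It adds $c_{j-2}$, which leaves $|c_{j-1}\rangle$.
2. It applies the Pauli operator $Z$ if $d_{j-1}=1$, which produces the phase $(-1)^{c_{j-1}d_{j-1}}$.
3. It adds $c_j$ and, if $j\le k+1$, sends the messenger to the other party.

After step $k+2$, the messenger is in the state $|0\rangle$ and the accumulated phase is $(-1)^{x^s\cdot y^s}$. The schedule of transmissions does not depend on $s$, so both branches use the same $k+1$ transmissions.

Up to a global sign, the control pair is now in the state
$$\bigl(|00\rangle+(-1)^{x\cdot y}|11\rangle\bigr)/\sqrt2 .$$
Alice sends her control qubit, and Bob distinguishes these two orthogonal states. The total cost is $1+(k+1)+1=k+3$. ∎

### F. Proof of Theorem 5

We first show that a state spread widely over one level set of $\mathrm{MP}_t$ is highly entangled. We then apply this to the low-rank matrices of Lemma 2.

For a unit vector $\varphi=\sum_{x,y}\varphi(x,y)|x\rangle_A|y\rangle_B$, let $E(\varphi)$ be the entropy of its reduced state on either side. Let $H(\varphi)$ be the entropy of the distribution $|\varphi(x,y)|^2$.

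Suppose that a set $R$ of input blocks is measured in the standard basis. If the outcome $a$ has probability $\pi_a$ and leaves the state $\varphi_a$, define
$$\Gamma_R(\varphi)=H(\pi)+\sum_a\pi_aE(\varphi_a)-E(\varphi).$$

**Lemma 5.** *Let $U$ be one of Alice's $m$-bit blocks and $V$ one of Bob's. If their inner product is constant on the support of $\varphi$, then $\Gamma_U(\varphi)\ge0$, $\Gamma_V(\varphi)\ge0$, and*
$$\Gamma_U(\varphi)+\Gamma_V(\varphi)\le m .$$

*Proof.* Let $\rho$ be Alice's reduced state, and let $\Delta$ dephase the block $U$ in the standard basis. The state $\Delta\rho$ is an orthogonal mixture of Alice's states after the measurement of $U$. Hence
$$\Gamma_U=S(\Delta\rho)-S(\rho)=D(\rho\,\|\,\Delta\rho)\ge0 .$$
By symmetry, $\Gamma_V\ge0$.

Now measure $V$ instead. Let the outcome $v$ have probability $\pi_v$ and leave Alice with the state $\rho_v$. Put $\sigma=\sum_v\pi_v|v\rangle\langle v|\otimes\rho_v$. Since $\sum_v\pi_v\rho_v=\rho$,
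$$D(\sigma\,\|\,2^{-m}I\otimes\rho)=m+S(\rho)-S(\sigma)=m-\Gamma_V .$$

Let $Z_v$ multiply by $(-1)^{u\cdot v}$ when the block $U$ has the value $u$. The assumption on the support gives $Z_v\rho_vZ_v=\rho_v$. Moreover, $2^{-m}\sum_vZ_v\rho Z_v=\Delta\rho$.

Consider the channel that applies $Z_v$ controlled on $v$ and then discards $v$. It maps $\sigma$ to $\rho$, and it maps $2^{-m}I\otimes\rho$ to $\Delta\rho$. Relative entropy does not increase under channels, so $\Gamma_U\le m-\Gamma_V$. ∎

**Lemma 6.** *If $\mathrm{MP}_t$ is constant on the support of $\varphi$, then*
$$H(\varphi)\le E(\varphi)+n+\frac n{\sqrt{2t}} .$$

*Proof.* For integers $i,j\ge0$, let $G(i,j)=\Gamma_R(\varphi)$, where $R$ consists of Alice's first $\min\{i,t\}$ blocks and Bob's first $\min\{j,t\}$ blocks. Then $G(0,0)=0$ and $G(t,t)=H(\varphi)-E(\varphi)$.

For $i<t$, the chain rule for Shannon entropy gives
$$G(i+1,j)-G(i,j)=\sum_a\pi_a\Gamma_{x_{i+1}}(\varphi_a),$$
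where $a$ ranges over the outcomes of measuring $R$. For $i\ge t$, the difference is zero. The same holds in the second coordinate.

The support of each $\varphi_a$ lies within that of $\varphi$, so Lemma 5 applies to it for every pair of blocks. Consequently, at every point $(i,j)$, the two increments of $G$ are nonnegative and have sum at most $m$.

Start at $(0,0)$ and take $2t$ independent steps, each increasing a uniformly chosen coordinate by one. Every step increases $G$ by at most $m/2$ in expectation. The endpoint $(J,2t-J)$ therefore satisfies $\mathbb E\,G(J,2t-J)\le n$.

One coordinate of the endpoint is at least $t$, and the other equals $t-|J-t|$. Hence
$$G(t,t)\le G(J,2t-J)+m|J-t| .$$
The variable $J$ is binomial with mean $t$ and variance $t/2$. Taking expectations gives $G(t,t)\le n+m\sqrt{t/2}$, which is the claim. ∎

**Lemma 7.** *Let $p\in\mathcal P_r$, and let $A$ be a level set of $\mathrm{MP}_t$. Put $w=\operatorname{avg}(p)$ and $w'=\operatorname{avg}(p\mathbf 1_A)$. If*
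$$w'\ge\theta\,(w+2^{-t^2})\tag{10}$$
*for some $0<\theta\le1$, then*
$$\log r\ge n-\frac1\theta\Bigl(\frac n{\sqrt{2t}}+t^2+\log\frac1\theta+5\Bigr).$$

*Proof.* We may assume $r\le N$. Take $M$ from Lemma 2, and let $M'$ agree with $M$ on $A$ and vanish elsewhere. The variables $W=\operatorname{avg}|M|^2$ and $W'=\operatorname{avg}|M'|^2$ are almost surely positive, and their means are $w$ and $w'$.

View $\varphi=M'/(N\sqrt{W'})$ and $\chi=M/(N\sqrt W)$ as bipartite unit vectors. Then $|\langle\chi,\varphi\rangle|^2=W'/W$. Let $\Pi$ project onto the column space of $M$. Since $(\Pi\otimes I)\chi=\chi$, we have $\|(\Pi\otimes I)\varphi\|^2\ge W'/W$.

As $\Pi$ has rank at most $r$, the $r$ largest eigenvalues of the reduced state of $\varphi$ have some sum $\lambda\ge W'/W$. It follows that
$$E(\varphi)\le1+\lambda\log r+(1-\lambda)n\le1+n-\frac{W'}W(n-\log r).$$
On the other hand, using $\log s\le s$,
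$$H(\varphi)=2n+\log W'-\frac{\operatorname{avg}(|M'|^2\log|M'|^2)}{W'}\ge2n+\log W'-\frac{\operatorname{avg}|M'|^4}{W'} .$$
Insert both estimates into Lemma 6 and multiply by $W'$:
$$\frac{W'^2}W(n-\log r)\le\Bigl(\frac n{\sqrt{2t}}+1\Bigr)W'+W'\log\frac1{W'}+\operatorname{avg}|M'|^4 .$$

Now take expectations. Cauchy–Schwarz gives $\mathbb E[W'^2/W]\ge w'^2/w$. Concavity gives $\mathbb E[W'\log(1/W')]\le w'\log(1/w')$. Lemma 2 and $p\le1$ give $\mathbb E\operatorname{avg}|M'|^4\le4w'$. After division by $w'$,
$$\frac{w'}w(n-\log r)\le\frac n{\sqrt{2t}}+\log\frac1{w'}+5 .$$
By (10), $w'/w\ge\theta$ and $w'\ge\theta2^{-t^2}$. The lemma follows. ∎

For part (a) of the theorem, fix the shared randomness so that the average success probability is at least $P$. For each $z\in\mathbb F_2^{t\times t}$, define $w_z$ and $w'_z$ from the output probability $p_z$ and the level set $\{\mathrm{MP}_t=z\}$. Then
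$$\sum_zw'_z\ge P,\qquad\sum_z(w_z+2^{-t^2})=2 .$$
Some $z$ therefore satisfies (10) with $\theta=P/2$. Lemmas 1 and 7 give the bound.

For part (b), let $p$ be the probability of output $1$, and let $A=\{\mathrm{MP}_t=0\}$. For fixed $y$, membership in $A$ imposes $t^2$ homogeneous linear equations on $x$. So $A$ has density at least $2^{-t^2}$. The error is at most $2^{-t^2-1}\le1/4$, and hence
$$w'\ge\tfrac34\,2^{-t^2},\qquad w-w'\le\tfrac12\,2^{-t^2}.$$
These inequalities imply (10) with $\theta=1/3$. Condition (10) is affine in $p$, so it also holds for some fixed value of the shared randomness. Lemmas 1 and 7 apply to that protocol, and $\log3+5<7$. ∎

## Appendix A: Proof of Lemma 3 in Section IV-C

We use Dudley's chaining method (see [19]) and Haussler's packing theorem [20]. The latter states that, for $0<\eta\le1$, a subfamily of $\mathcal S$ whose pairwise symmetric differences have more than $\eta L$ elements has at most $\mathrm e(V+1)(2\mathrm e/\eta)^V$ members.

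For $j\ge0$, let $\mathcal N_j$ be a maximal such subfamily for $\eta=2^{-j}$ that contains $\emptyset$. Since $V+1\le2^V$ and $4\mathrm e^2<32$, we have $|\mathcal N_j|\le2^{(j+5)V}$.

Write $F(A)=\sum_{\omega\in A}F(\omega)$. For $j\ge1$, put $\lambda_j=\sqrt{60j2^{-j}VL}$. Suppose that $B\in\mathcal N_j$ and $B'\in\mathcal N_{j-1}$ differ in at most $3\cdot2^{-j}L$ elements. Hoeffding's inequality gives
$$\Pr\bigl(|F(B)-F(B')|>\lambda_j\bigr)\le2\exp(-10jV).$$
The probability that this happens for some $j$ and some such pair is at most
$$\sum_{j\ge1}2^{(2j+9)V}\cdot2\exp(-10jV)\le\sum_{j\ge1}4^{-jV}\le2^{-V}.$$

Assume that it happens for none. Let $A\in\mathcal S$ have density $\alpha=|A|/L$. If $\alpha\le2^{-j}$, set $A_j=\emptyset$. Otherwise, let $A_j$ be a member of $\mathcal N_j$ closest to $A$. In both cases $|A\triangle A_j|\le2^{-j}L$.

Thus $A_0=\emptyset$, and $A_j=A$ for large $j$. The sets $A_j$ and $A_{j-1}$ differ in at most $3\cdot2^{-j}L$ elements, and they coincide unless $2^{-j}<\alpha$. Telescoping gives
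$$|F(A)|\le\sum_{j:\,2^{-j}<\alpha}\lambda_j\le\sqrt{60VL}\;\alpha^{1/4}\sum_{j\ge1}\sqrt j\,2^{-j/4}.$$
By Cauchy–Schwarz, the last sum is at most $2^{-1/4}(1-2^{-1/4})^{-3/2}<13.26$. Finally, $13.26\sqrt{60}<103$. ∎

## Appendix B: Proof of Lemma 4 in Section IV-C

This is the usual net argument [19]. The unit sphere of $\mathbb R^N$ has a $1/4$-net with at most $9^N$ points. The norm $\|F\|$ is at most twice the maximum of $u^{\mathsf T}Fv$ over net points $u,v$. For fixed unit vectors, Hoeffding's inequality gives
$$\Pr\bigl(u^{\mathsf T}Fv>4\sqrt N\bigr)\le\exp(-8N).$$
Hence (3) fails with probability at most $81^N\exp(-8N)\le4^{-N}$. ∎
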